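# The Poincaré–Birkhoff–Witt Theorem and the Bianchi Identity

Claude

*Autonomous unpublished manuscript*

## Introduction

A *CDG-algebra* $\Psi=(B,d,h)$ is a graded algebra with an odd derivation whose square is the commutator with a closed element $h$ of degree 2. When $B$ is quadratic, $d$ and $h$ supply linear and scalar terms for the relations of the dual algebra $B^!$, and so define a filtered algebra $A(\Psi)$. Positselski's Poincaré–Birkhoff–Witt theorem [1, 3.3] asserts that *for Koszul $B$ one has $\operatorname{Gr}A(\Psi)\simeq B^!$.*

Several proofs are known (see the survey [8]). The original one uses a spectral sequence for the curved cobar construction. Braverman and Gaitsgory [3] deform the multiplication of $B^!$ and examine the obstructions in Hochschild cohomology. Cassidy and Shelton [6] (see also [7]) homogenize the relations and prove that the new central variable is not a zero divisor.

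The most elementary proof is that of Polishchuk and Positselski [4, Chapter 5], extended by Berger and Ginzburg [5]. There the CDG axioms are written as Jacobi conditions on tensors of degree 3, and the homological hypothesis is turned into identities between subspaces of tensor powers. The theorem is reduced to a statement about truncations of the ideal of relations. This statement is proved by an induction in which overlapping and disjoint pairs of relations need separate calculations.

In this paper we give a proof in which none of these steps occurs. An $A(\Psi)$-module is a vector space with a flat connection. We start with the connection on $B^!$ given by left multiplication $\lambda$ and remove its curvature $R$ one degree at a time. In the first degree where $R$ survives, the Bianchi identity gives $R\lambda=0$. Exactness of the Koszul complex then gives $R=\eta\lambda$, and we subtract $\eta$ from the connection. The resulting module shows that $A(\Psi)$ is as large as $B^!$.

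The CDG axioms are used just as they are stated, and the only homological input is the exactness of the homogeneous Koszul complex at one term. The proof occupies 2.1–3.2. In 3.3 we cover both of the weakened hypotheses indicated in [1]. In §4, which is not needed for the main theorem, we show that the same induction works over a noncommutative base ring.

The ingredients have predecessors. Constructing an action on the symmetric algebra is a classical way to prove the theorem for Lie algebras [9, 17.4]. The description of modules by connections is standard in nonhomogeneous Koszul duality [10, 11]. Removing curvature recursively by means of the Bianchi identity is the method of Fedosov [12]; for its relation to Poincaré–Birkhoff–Witt maps of Lie pairs, see [13]. What appears to be new is their combination in Lemma 3.1 into a proof of the general theorem.

**Conventions and notation.** In §§1–3 the ground field $k$ is arbitrary, and algebras are associative and unital. As in [1], quadratic algebras have finite-dimensional components. Tensors are paired without signs: $(v\otimes w)(x\otimes y)=v(x)w(y)$. A quadratic algebra $B$ is *Koszul* if $\operatorname{Ext}^i_B(k,k)_j=0$ for $j\ne i$, where $j$ is the internal degree.

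## §1. Definitions

**Definition 1.** A *quadratic CDG-algebra* $\Psi=(B,d,h)$ consists of a quadratic algebra $B=\bigoplus_{q\ge0}B^q$, an odd derivation $d$ of degree $1$, and an element $h\in B^2$, such that
$$d^2b=hb-bh\quad(b\in B),\qquad dh=0.$$

Put $V=(B^1)^*$ and $I=(B^2)^*\subset V\otimes V$, and fix dual bases $x_i$ of $B^1$ and $v_i$ of $V$. We write $S=B^!=T(V)/(I)$ and $S_{\le n}=S_0\oplus\dots\oplus S_n$. Components of negative degree are zero.

**Definition 2.** Let $\varphi\colon I\to V$ be dual to $d\colon B^1\to B^2$. The algebra $A=A(\Psi)$ is generated by $V$ with the relations
$$p+\varphi(p)+p(h)=0,\qquad p\in I.\tag{$*$}$$
The subspace $F_nA$ is spanned by the products of at most $n$ generators. By $(*)$, the identity map of $V$ induces a surjective homomorphism of graded algebras
$$\pi\colon S\to\operatorname{Gr}_FA.$$

**Definition 3.** A *connection* on a vector space $M$ is a linear map $\nabla\colon M\to M\otimes B^1$. We extend it to the right $B$-module $M\otimes B$ by $\nabla(m\otimes b)=\nabla(m)b+m\otimes db$, so that
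$$\nabla(ub)=\nabla(u)b+(-1)^q\,u\,db,\qquad u\in M\otimes B^q.$$
Its *curvature* is the operator
$$R(u)=\nabla^2(u)+uh.$$
The connection is *flat* if $R=0$.

**Definition 4.** A *$q$-form* is a linear map $\omega\colon M\to N\otimes B^q$, extended to $M\otimes B$ by $\omega(m\otimes b)=\omega(m)b$. Products of forms and connections are compositions of the extended operators. Adding a $1$-form $M\to M\otimes B^1$ to a connection on $M$ gives another connection.

## §2. Connections and the Koszul Complex

**2.1. Proposition.** *Let $\nabla$ be a connection on $M$. Define $\rho\colon V\to\operatorname{End}M$ by $\nabla m=\sum_i\rho(v_i)m\otimes x_i$.*

a) *The curvature is $B$-linear and satisfies the Bianchi identity $R\nabla=\nabla R$.*

b) *The connection is flat if and only if $\rho$ defines an $A$-module structure on $M$.*

**Proof.** a) The Leibniz rule gives $\nabla^2(ub)=\nabla^2(u)b+u(hb-bh)$, that is, $R(ub)=R(u)b$. The operator $\nabla$ commutes with $\nabla^2$, and it commutes with $u\mapsto uh$ because $dh=0$.

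b) We have
$$R(m)=\sum_{i,j}\rho(v_i)\rho(v_j)m\otimes x_ix_j+\sum_j\rho(v_j)m\otimes dx_j+m\otimes h.$$
Pairing the second factor with $p\in I$ gives the left-hand side of $(*)$ applied to $m$. $\square$

**2.2.** Left multiplication in $S$ defines the $1$-form
$$\lambda\colon S\to S\otimes B^1,\qquad \lambda(s)=\sum_i v_is\otimes x_i.$$
Pairing $\lambda^2(s)=\sum v_iv_js\otimes x_ix_j$ with $p\in I$ gives $ps=0$. Hence $\lambda^2=0$.

The *Koszul complex* of $S$ has the terms $(B^q)^*\otimes S$ and the differential $\partial(c\otimes s)=\sum_i c(\,\cdot\,x_i)\otimes v_is$. If $B$ is Koszul, this complex is a resolution of $k$ (see [2] or [4, Chapter 2]). We need only the following part of this fact, which is also proved in 3.3:
$$(B^3)^*\otimes S_{n-1}\xrightarrow{\ \partial\ }(B^2)^*\otimes S_n\xrightarrow{\ \partial\ }(B^1)^*\otimes S_{n+1}\quad\text{is exact for all }n\ge0.\tag{E}$$

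**2.3. Lemma.** *Assume* (E), *and let $N$ be a vector space. If a $2$-form $\omega\colon S_n\to N\otimes B^2$ satisfies $\omega\lambda=0$ on $S_{n-1}$, then $\omega=\eta\lambda$ for some $1$-form $\eta\colon S_{n+1}\to N\otimes B^1$.*

**Proof.** Under the identification $\operatorname{Hom}(S_n,N\otimes B^q)=\operatorname{Hom}((B^q)^*\otimes S_n,N)$, composition with $\lambda$ becomes composition with $\partial$. Apply the exact functor $\operatorname{Hom}(-,N)$ to (E). $\square$

## §3. Poincaré–Birkhoff–Witt Theorem

Put $L_n=S_{\le n}\otimes B$. Call a connection $\nabla$ on $S$ *admissible* if $\nabla-\lambda$ preserves every $L_n$. Since $\lambda L_n\subset L_{n+1}$ and $\lambda^2=0$, both an admissible connection and its curvature map $L_n$ into $L_{n+1}$.

**3.1. Main lemma.** *If* (E) *holds, then $S$ has a flat admissible connection.*

**Proof.** We construct admissible connections $\nabla_n$ such that the curvature of $\nabla_n$ vanishes on $L_{n-1}$. Since $L_{-1}=0$, we may take $\nabla_0=\lambda+1\otimes d$.

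Let $\nabla=\nabla_n$ have curvature $R$. The operator $\nabla-\lambda$ preserves $L_{n-1}$, where $R$ vanishes. So the Bianchi identity gives
$$R\lambda=R\nabla=\nabla R=0\qquad\text{on }L_{n-1}.$$
By Lemma 2.3 with $N=S_{\le n+1}$, there is a $1$-form $\eta\colon S_{n+1}\to S_{\le n+1}\otimes B^1$ such that $R=\eta\lambda$ on $S_n$. Extend $\eta$ by zero to the other components of $S$. Then $R=\eta\lambda$ on all of $L_n$, since both sides are $B$-linear and vanish on $L_{n-1}$.

The connection $\nabla_{n+1}=\nabla-\eta$ is admissible. As $\eta$ vanishes on $L_n$, its curvature is
$$R-\eta\nabla-(\nabla-\eta)\eta=R-\eta\lambda=0\qquad\text{on }L_n.$$

All the $\nabla_m$ with $m\ge n$ agree on $L_n$, so the sequence stabilizes to an admissible connection. On $L_n$ its curvature equals that of $\nabla_{n+1}$, which is zero. $\square$

**3.2. Theorem.** *Let $\Psi=(B,d,h)$ be a Koszul CDG-algebra or, more generally, a quadratic CDG-algebra satisfying* (E). *Then $\pi\colon B^!\to\operatorname{Gr}_FA(\Psi)$ is an isomorphism.*

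**Proof.** By 3.1 and 2.1(b), the algebra $A$ acts on $S$ so that
$$\rho(v)s\equiv vs\pmod{S_{\le n}},\qquad v\in V,\ s\in S_n.$$
Therefore $a\mapsto\rho(a)1$ maps $F_nA$ into $S_{\le n}$ and induces a linear map $\sigma\colon\operatorname{Gr}_FA\to S$. This map takes the class of a product of $n$ generators to the same product in $S_n$. Thus $\sigma\pi=\mathrm{id}$, and the surjection $\pi$ is injective. $\square$

**3.3. Weaker hypotheses.** It is noted in [1] that the Koszul property can be replaced by either of the two conditions below. The second one holds for a Koszul algebra by definition.

**Proposition.** *Each of the following conditions implies* (E), *and hence the conclusion of Theorem 3.2:*

a) $\operatorname{Ext}^3_S(k,k)_j=0$ *for all* $j\ge4$;

b) $\operatorname{Ext}^i_B(k,k)_{i+1}=0$ *for all* $i$.

**Proof.** We use the standard description of the linear part of a minimal resolution. Let $C$ be a quadratic algebra with relations $Q\subset C_1\otimes C_1$, and let $P_i=M_i\otimes C$ be the minimal graded free resolution of the right module $k$. The component $M_{i,j}$ is dual to $\operatorname{Ext}^i_C(k,k)_j$ and vanishes for $j<i$. We have $M_{0,0}=k$ and $M_{1,1}=C_1$. For $i\ge2$, minimality and exactness in internal degree $i$ give
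$$M_{i,i}=\operatorname{Ker}\,(M_{i-1,i-1}\otimes C_1\to M_{i-2,i-2}\otimes C_2).$$
By induction, $M_{i,i}=\bigcap_{a+b=i-2}C_1^{\otimes a}\otimes Q\otimes C_1^{\otimes b}=(C^!_i)^*$, and the subcomplex $K_i=M_{i,i}\otimes C$ of $P$ is the Koszul complex of $C$.

Since $P$ is exact in every internal degree $j>0$, the complex $K$ is exact at $(K_i)_j$ whenever $j>0$ and $(K_{i+1})_j=(P_{i+1})_j$. The same holds for left modules, the spaces $M_i\simeq\operatorname{Tor}^C_i(k,k)$ being the same on either side.

a) Take $C=S$. The hypothesis says that $K_3=P_3$. So $K$ is exact at $K_2$, which is (E).

b) Take $C=B$ and use left modules. The hypothesis says that $(K_{n+1})_{n+2}=(P_{n+1})_{n+2}$ for all $n\ge0$. So the sequence
$$B^1\otimes S_{n+1}^*\to B^2\otimes S_n^*\to B^3\otimes S_{n-1}^*$$
is exact. Its dual is (E). $\square$

**3.4. Example.** For $n=0$, the step in 3.1 consists in extending the map $p\mapsto\varphi(p)+p(h)$ from $I$ to a map $\eta\colon V\otimes V\to V\oplus k$ and setting $\rho(v)w=vw-\eta(v\otimes w)$. For a Lie algebra one has $h=0$ and $\varphi(v\otimes w-w\otimes v)=-[v,w]$. In characteristic different from 2, one possible choice gives the familiar formula $\rho(v)w=vw+\frac12[v,w]$.

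## §4. An Extension: Base Rings

In the geometric examples of [1, §4], the component $B^0$ is a ring on which $d$ does not vanish. The theorem for finitely projective Koszul rings in this setting is due to Positselski [11, Section 4], who uses the opposite convention for left and right. We show that the proof above carries over.

**4.1.** Let $B=\bigoplus_{q\ge0}B^q$ be a graded ring with $d$ and $h$ satisfying the identities of Definition 1. Put $O=B^0$ and $\Lambda=O^{\rm opp}$, and identify right $O$-modules with left $\Lambda$-modules. Assume that $B^1B^1=B^2$ and that $B^1,B^2,B^3$ are finitely generated projective left $O$-modules.

Let $(B^q)^*$ be the group of left $O$-linear maps $B^q\to O$. It is a $\Lambda$-bimodule, with $(rc)(b)=c(b)r$ and $(cr)(b)=c(br)$. Put $V=(B^1)^*$. The pairing $(v\otimes w)(x\otimes y)=v(x\,w(y))$ identifies $V\otimes_\Lambda V$ with $(B^1\otimes_OB^1)^*$. This bimodule contains $I=(B^2)^*$, and we set $S=T_\Lambda(V)/(I)$.

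The ring $A$, with product $*$, is generated by the ring $\Lambda$ and the additive group $V$, subject to the relations
$$r*v=rv,\qquad v*r=vr+v(dr),\qquad \sum_a v_a*w_a+\varphi+p(h)=0.\tag{$**$}$$
The last relation is imposed for every expression $p=\sum_av_a\otimes w_a$ of an element of $I$, with
$$\varphi(x)=p(dx)-\sum_av_a\bigl(d(w_a(x))\bigr).$$
In $\varphi(rx)$ the two terms containing $dr$ cancel, so $\varphi\in V$. Filtering $A$ by the number of factors from $V$, we again obtain a surjection $\pi\colon S\to\operatorname{Gr}_FA$.

For the de Rham algebra of a manifold and $p=v\otimes w-w\otimes v$, Cartan's formula gives $\varphi=-[v,w]$. In this case $(**)$ are the usual relations between functions and vector fields.

**4.2. Theorem.** *Suppose that all $S_n$ are projective left $\Lambda$-modules and that* (E) *holds with tensor products over $\Lambda$, the differential being induced by the maps $(B^{q+1})^*\to(B^q)^*\otimes_\Lambda V$ dual to multiplication. Then $\pi$ is an isomorphism.*

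**Proof.** A connection on a right $O$-module $M$ is now an additive map $\nabla\colon M\to M\otimes_OB^1$ with $\nabla(mr)=\nabla(m)r+m\otimes dr$. Forms are required to be right $O$-linear. For $q\le3$, the contraction $c(m\otimes b)=m\,c(b)$ identifies $M\otimes_OB^q$ with $\operatorname{Hom}_\Lambda((B^q)^*,M)$. The rule $v(\lambda s)=vs$ defines a $1$-form $\lambda$ on $S$, and $p(\lambda^2s)=ps=0$ for $p\in I$, so $\lambda^2=0$. Proposition 2.1(a) is unchanged. Three points remain to be checked.

1) *A flat connection defines an $A$-module.* Put $\rho(r)m=mr$ and $\rho(v)m=v(\nabla m)$. The first two relations $(**)$ follow from the definitions. If $\nabla m=\sum_i m_i\otimes y_i$, then
$$\sum_a\rho(v_a)\rho(w_a)m=\sum_ip\bigl(\nabla(m_i)y_i\bigr)+\sum_{i,a}m_i\,v_a\bigl(d(w_a(y_i))\bigr).$$
Adding $\rho(\varphi)m+m\,p(h)$ turns the right-hand side into $p(Rm)=0$. This is the third relation.

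2) *Lemma 2.3 holds for every right $O$-module $N$.* As before, $\omega$ corresponds to a $\Lambda$-linear map $I\otimes_\Lambda S_n\to N$ vanishing on the image of $\partial$. By (E), it factors through $Z=\partial(I\otimes_\Lambda S_n)$. The definition of $S$ gives $(V\otimes_\Lambda S_{n+1})/Z=S_{n+2}$, which is projective. So $Z$ is a direct summand, and the map extends to $V\otimes_\Lambda S_{n+1}$.

3) *An admissible connection exists.* A free module has the connection given by applying $d$ to the coordinates. Composing with an inclusion and a projection gives a connection on any direct summand, hence on each $S_n$. Take for $\nabla_0$ the direct sum of these connections plus $\lambda$.

The proofs of 3.1 and 3.2 now apply without change, with $L_n=S_{\le n}\otimes_OB$. $\square$
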